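\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bun}{Bun}

\begin{document}

\baselineskip=14.5pt

\title[Groups that occur as monodromy]{The groups that occur as
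monodromy of strongly semistable principal bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a pointed smooth projective curve $X$ of genus $g\geq 2$
over a field $k$ that is not algebraic over a finite field. Biswas
and Parameswaran attached a monodromy group scheme to a strongly
semistable principal bundle on $X$, under a hypothesis on its
structure group. We extend their theorem to all affine group schemes
of finite type, and then determine which groups arise. In
characteristic zero, a connected linear algebraic group $G$ over $k$
is a monodromy group if and only if its character lattice embeds
suitably in the Picard group of $X$ and
$\dim H^1(G,V)\leq (g-1)\dim V+\dim V^G$ for every simple module $V$
over $\overline{k}$. In characteristic $p$, for $G$ with split
unipotent radical, the same criterion holds if $X$ is ordinary or $G$
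is reductive. It holds on every curve if $k$ is algebraically closed
and $p$ is large in terms of $\dim G$. Over an algebraically closed
field of characteristic zero we classify the disconnected monodromy
groups as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p\geq 0$, with separable closure
$k_s$ and algebraic closure $\kb$. Let $X$ be a smooth projective
geometrically connected curve of genus $g$ over $k$, with a point
$x\in X(k)$. The strongly semistable vector bundles on $X$, graded by
slope, form a neutral Tannakian category $\cC_X$, whose group scheme
is denoted by $\cG_X$ \cite{BP}.

Write $Z_0(G)$ for the largest split central torus of a group scheme
$G$. Suppose that $G$ is a linear algebraic group and that $G/Z_0(G)$
has no nontrivial character. Biswas and Parameswaran attach to a
strongly semistable principal $G$--bundle a quotient $M$ of $\cG_X$,
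its monodromy group scheme. They show that the bundle has a balanced
reduction to $M$, and that the group of any other balanced reduction
contains $M$. In Section \ref{sec2} we extend this to every affine
group scheme of finite type. We identify the bundles to which the
construction applies, and show that the balanced reductions are
exactly those that contain the monodromy bundle.

This describes $M$ by a minimality property, but does not say what $M$
can be. Our main purpose is to answer that question. Assume that
$g\geq 2$ and that $k$ is not algebraic over a finite field; without
these assumptions not even ${\rm SL}_2$ occurs. Let $G$ be a connected
linear algebraic group over $k$ whose geometric unipotent radical $U$
is defined and split over $k$. This is no restriction if $k$ is
perfect. Set $X^*(G)=\Hom(G_{k_s},\Gm)$. If $G$ is a monodromy group,
then it satisfies two conditions.
\begin{itemize}
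\item[(A)] There is a Galois equivariant injective homomorphism
$X^*(G)\to\Pic(X_{k_s})$, with image in $\Pic^0(X_{k_s})$ if $Z_0(G)$
is trivial.
\item[(B)] For every simple $G_{\kb}$--module $V$,
$$
\dim H^1(G_{\kb},V)\,\leq\,(g-1)\dim V+\dim V^G\, .
$$
\end{itemize}
Our main result, Theorem \ref{main}, says that \textit{these
conditions are also sufficient} in each of the following cases:
\begin{itemize}
\item $p=0$;
\item $X$ is ordinary;
\item $G$ is reductive, and then (A) alone suffices;
\item $k=\kb$, and $G$ is solvable or $p\geq p_0(\dim U)$.
\end{itemize}
The constant $p_0(\dim U)$ depends neither on $X$ nor on $g$. In
particular every connected semisimple $k$--group, split or not, is a
monodromy group over $k$ itself. The field may be a number field or
$\FF_p(t)$.

For a non-ordinary curve in small characteristic we do not know
whether (A) and (B) always suffice. For $k=\kb$ we prove that a
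stronger form of (B) does, and this settles the question when
$g\geq 3\dim U$ (Corollary \ref{cor}). When $k=\kb$ and $p=0$, we also
determine the disconnected monodromy groups (Theorem \ref{disc}), and
hence all quotients of $\cG_X$ of finite type. Disconnected and
nonreduced monodromy groups in characteristic $p$ are not classified
here.

Section \ref{sec3} reduces the problem to reductive groups, at the
price of controlling the Frobenius map on the cohomology of associated
vector bundles. Section \ref{sec4} provides that control, by extending
a theorem of Raynaud \cite{Ra} on line bundles to higher rank. The
bundles with reductive monodromy are constructed in Section
\ref{sec5}.

Monodromy for semisimple groups over algebraically closed fields was
introduced in \cite{BPS}, where bundles with full semisimple monodromy
are shown to exist over suitable such fields. See \cite{BaP},
\cite{La} for higher dimensions, and \cite{BKP} for the relation with
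stratified bundles. The count of lifts in Section \ref{sec3} is
modelled on Gasch\"utz's count of generators of a finite group
\cite{Ga}. Section \ref{sec4} uses the classical idea that a
degenerate Hessian forces linear contact loci. Section \ref{sec5} uses
two further known devices: testing Zariski density on finitely many
modules, as in \cite{BGGT}, and embedding a finitely generated field
in a local field, as in \cite{Ca}.

\section{Monodromy for an arbitrary structure group}\label{sec2}

Linear algebraic groups are smooth, modules are finite dimensional
unless we say otherwise, and a surjective homomorphism of group
schemes means a faithfully flat one. A principal bundle $E$ is
\textit{pointed} if a rational point of $E_x$ is given. The vector
bundle associated to a module $V$ is written $E(V)$.

An object of $\cC_X$ is a graded vector bundle
$\bigoplus_{\lambda\in\QQ}W_\lambda$, where $W_\lambda$ is zero or
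strongly semistable of slope $\lambda$. Morphisms preserve the
grading, and the fiber functor is the fiber at $x$
\cite[Section 2]{BP}. The grading is a central homomorphism
$\nu:{\mathbb D}\to\cG_X$, where $\mathbb D$ is the split pro-torus
with character group $\QQ$.

Let $G$ be an affine group scheme of finite type over $k$. A
homomorphism $\rho:\cG_X\to G$ gives a pointed principal $G$--bundle
$E_\rho$. We use two definitions from \cite{BP}. A principal
$G$--bundle $E$ is \textit{strongly semistable} if $E(V)$ is so for
every indecomposable module $V$. A reduction $E_H\subset E$ is
\textit{balanced} if $\deg E_H(\chi)=0$ for every character $\chi$ of
$H$ that is trivial on the maximal torus of $H\cap Z_0(G)$.

\begin{definition}
A principal $G$--bundle $E$ is \textit{admissible} if it is strongly
semistable and $\deg E(\chi)=0$ for every character $\chi$ of
$G/Z_0(G)$.
\end{definition}

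For the groups considered in \cite{BP} the second requirement is
empty. The first half of the next proof follows the construction given
there.

\begin{theorem}\label{mono}
Let $G$ be an affine group scheme of finite type over $k$.
\begin{enumerate}
\item The map $\rho\mapsto E_\rho$ is a bijection from the
homomorphisms $\rho:\cG_X\to G$ with $\rho\nu$ central to the
isomorphism classes of pointed admissible $G$--bundles.
\item Let $M$ be the image of such a $\rho$, and $E_M\subset E_\rho$
the resulting reduction. A pointed reduction $E_H\subset E_\rho$ to a
closed subgroup scheme $H$ is balanced if and only if $M\subset H$ and
$E_M\subset E_H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be a split central torus of a group scheme $H$, and $E_H$ an
$H$--bundle for which all characters of $H/C$ have degree zero. If $C$
acts on two nonzero modules $W,W'$ by the same character $\chi$, then
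it acts trivially on $\det(W^*\otimes W')$. So $E_H(W)$ and $E_H(W')$
have the same slope $\delta(\chi)$. Every $\chi$ occurs in some
module, and $\delta$ is additive.

For an admissible $E$, apply this with $C=Z_0(G)$. For each weight
space $V_\chi$ of a $G$--module $V$, the bundle $E(V_\chi)$ is a
direct sum of strongly semistable bundles of slope $\delta(\chi)$.
Thus $V\mapsto\bigoplus_\chi E(V_\chi)$ is an exact tensor functor to
$\cC_X$, compatible with fiber functors through the base point. It
defines $\rho$, and $\rho\nu$ maps to $Z_0(G)$. Conversely, if
$\rho\nu$ is central, its image is a split torus and lies in $Z_0(G)$.
Then $\mathbb D$ has a single weight on each indecomposable module,
and $E_\rho$ is admissible. These constructions are mutually inverse.

For (2), let $C$ be the maximal torus of $H\cap Z_0(G)$. If
$E_M\subset E_H$, then $\rho\nu$ maps to $C$, so $E_H$ is balanced.
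Conversely, suppose that $E_H$ is balanced. By Chevalley's theorem,
$H$ is the stabilizer of a line $\ell$ in a $G$--module $W$. Since $C$
is central in $G$, we may assume that it acts on $W$ by one character
$\chi$. Every nonzero $H$--submodule of $W$ then gives a bundle of
slope $\delta(\chi)$. Hence $E_\rho(W)$ is strongly semistable, and
$E_H(\ell)$ is a subobject of it in $\cC_X$. So $\ell$ is $M$--stable
and $E_M(\ell)=E_H(\ell)$. Finally, $E_H$ consists of the points of
$E_\rho$ that carry $\ell$ onto this subbundle, so it contains $E_M$.
\end{proof}

If $E$ is not pointed, the theorem applies to
${\rm Isom}(E_x\times X,E)$, which is a pointed bundle for
${\rm Ad}(E)_x$. This recovers Theorems 4.4 and 4.6 of \cite{BP}.

\begin{remark}
Strong semistability alone is not enough. Let $p=0$, $g\geq1$ and
$G=\Ga\rtimes\Gm$. A nonsplit extension
$0\to\cO_X(-x)\to W\to\cO_X\to0$ defines a $G$--bundle, and $W$ is
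stable. The indecomposable $G$--modules are the symmetric powers of
the standard one twisted by characters, so this $G$--bundle is
strongly semistable. It is not of the form $E_\rho$, because in
$\cC_X$ an extension between objects of different slopes splits.
\end{remark}

\begin{lemma}\label{bc}
The image $M$ of a homomorphism $\cG_X\to G$ commutes with every field
extension $k'/k$.
\end{lemma}

\begin{proof}
The image of $\cG_{X_{k'}}$ in $M_{k'}$ is the stabilizer of a line
$\ell\subset W\otimes_kk'$, where $W$ is an $M$--module on which
$\mathbb D$ has a single weight $\lambda$. This line is the fiber of a
line subbundle $L\subset E_M(W)_{k'}$ of degree $\lambda$. Suppose
that $\ell$ is not $M_{k'}$--stable. The fixed locus of $M$ in
${\mathbb P}(W)$ is closed, so after spreading out $L$ and
specializing we may assume that $k'/k$ is finite. The direct image of
$L$ on $X$ is a subbundle of $E_M(W)\otimes_kk'$ of slope $\lambda$.
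It is therefore a subobject in $\cC_X$, and its fiber $\ell$ is
$M$--stable. This is a contradiction.
\end{proof}

We call $G$ a \textit{monodromy group} if there is a surjection
$\cG_X\to G$. These are exactly the group schemes produced by
\cite{BP}: a faithful module $\bigoplus V_\lambda$ of such a $G$ gives
a strongly semistable $\prod{\rm GL}(V_\lambda)$--bundle with
monodromy $G$.

\section{Cocycles and the unipotent radical}\label{sec3}

{}From now on $g\geq2$. Let $Z^1(G,V)$ be the space of algebraic
$1$--cocycles $G\to V$. Its dimension is
$\dim H^1(G,V)+\dim V-\dim V^G$, so the inequality in (B) reads
\begin{equation}\label{B}
\dim Z^1(G_{\kb},V)\,\leq\, g\dim V\, .
\end{equation}

Let $V$ be a $\cG_X$--module on which $\mathbb D$ acts trivially, and
$\cV$ the corresponding bundle. A cocycle on $\cG_X$ is an extension
of $k$ by $V$ together with a linear splitting. Extensions of strongly
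semistable bundles of degree zero are strongly semistable. So a
cocycle is the same as an extension of $\cO_X$ by $\cV$ with a
splitting at $x$. By Riemann--Roch,
\begin{equation}\label{Z}
Z^1(\cG_X,V)\,=\,H^1(X,\cV(-x))\, ,\qquad
\dim Z^1(\cG_X,V)\,=\,g\dim V\, .
\end{equation}
In the same way $H^1(\cG_X,V)=H^1(X,\cV)$.

\begin{proposition}\label{nec}
A linear algebraic group that is a monodromy group satisfies {\rm (A)}
and {\rm (B)}.
\end{proposition}

\begin{proof}
By Lemma \ref{bc}, a surjection $\rho:\cG_X\to G$ stays surjective
over $k_s$ and $\kb$. Hence $\chi\mapsto E_\rho(\chi)$ is injective.
As $\rho\nu$ maps to $Z_0(G)$, this gives (A). Let $V$ be a simple
module over $\kb$. If $\rho\nu$ acts trivially on $V$, then
$Z^1(G_{\kb},V)$ injects into the space \eqref{Z}. Otherwise a central
torus acts on $V$ by a nontrivial character, and $H^1(G_{\kb},V)=0$.
\end{proof}

For $p>0$, let $V^{(n)}$ be the $n$--th Frobenius twist of $V$, and
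$F^n:V\to V^{(n)}$ the natural additive map. Under \eqref{Z} it
induces pull back by the $n$--th power of the absolute Frobenius
$F_X$. For $p=0$, set $V^{(n)}=V$ and $F={\rm id}$. Over $\kb$, define
$$
\epsilon(V)\,:=\,\max_n\,\dim\ker\big(F^n:Z^1(\cG_X,V)
\longrightarrow Z^1(\cG_X,V^{(n)})\big)\, .
$$
For $p>0$ the trivial module has $\epsilon=g-\sigma$, where $\sigma$
is the $p$--rank of $X$. The curve is \textit{ordinary} if $\sigma=g$.

We will also use the following remark. If $p>0$ and $G$ is smooth and
connected, then $\Hom(G,\Ga)$ is zero or infinite dimensional, because
the Frobenius powers of a nonconstant function are linearly
independent.

\begin{proposition}\label{lift}
Let $k$ be infinite, and $G$ a linear algebraic group, connected if
$p>0$. Let $A\subset G$ be a normal vector subgroup on which $G$ acts
linearly. Let $\overline\rho:\cG_X\to G/A$ be a surjection such that
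$\overline\rho\nu$ acts trivially on $A$. Assume that
\begin{equation}\label{hyp}
\dim Z^1(G_{\kb},V^{(n)})\,\leq\, g\dim V-\epsilon(V)
\end{equation}
for every composition factor $V$ of $A_{\kb}$ and every $n\geq0$. Then
$\overline\rho$ lifts to a surjection $\cG_X\to G$.
\end{proposition}

\begin{proof}
On modules where $\mathbb D$ acts trivially, $H^1(\cG_X,-)$ is right
exact, since $X$ is a curve. This persists for direct limits of such
modules. Embedding $A$ in an injective one gives $H^2(\cG_X,A)=0$. The
map $G\to G/A$ has a section as a map of schemes, because $G/A$ is
affine. So the obstruction to lifting lies in $H^2(\cG_X,A)$, and a
lift $\rho_0$ exists. The lifts are the $\rho_a=a\cdot\rho_0$ with
$a\in Z^1(\cG_X,A)$. By \eqref{Z} this space commutes with field
extension. In view of Lemma \ref{bc}, it is enough to assume $k=\kb$
and show that the $a$ with $\rho_a$ surjective form a nonempty open
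set.

We claim that $\rho_a$ fails to be surjective if and only if
\begin{equation}\label{wit}
c\circ\rho_a=0\ \text{ for some nonzero }\ c\in Z^1(G,V^{(n)})\, ,
\end{equation}
for some $n$ and some composition factor $V$ of $A$. One direction is
clear. For the other, let $M\neq G$ be the image. Then $N=M\cap A$ is
normal in $G=AM$, and $G/N=(A/N)\rtimes(M/N)$ with $A/N\neq0$. The
nonzero module $\Hom(A/N,\Ga)$ lies in $\Hom(A,\Ga)$, which is a sum
of modules $(A^*)^{(n)}$. A simple submodule of it gives a nonzero
equivariant homomorphism $A/N\to V^{(n)}$. Its composition with the
projection $G\to A/N$ is a nonzero cocycle that vanishes on $M$. This
proves the claim.

The semilinear maps $F:Z^1(G,V^{(n)})\to Z^1(G,V^{(n+1)})$ are
injective. By \eqref{hyp} they are bijective for $n\geq n_0$, say. The
kernels of the $F^j$ on $Z^1(\cG_X,V^{(n_0)})$ are constant for
$j\geq j_0$, say. So \eqref{wit} need only be tested for $n=n_0+j_0$.
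The linear map
$$
c\,\longmapsto\, c\circ\rho_a\,=\,c|_A\circ a+c\circ\rho_0
$$
depends polynomially on $a$, and its injectivity is an open condition.

To see that a surjective lift exists, we may assume that $A=V$ is
simple, by induction on the length of $A$. A cocycle as in \eqref{wit}
is nonzero on $A$, since $\overline\rho$ is surjective. If $p>0$ and
$V$ is trivial, then $\Hom(G,\Ga)=0$ by \eqref{hyp}, and every lift is
surjective. If $p>0$ and $V$ is nontrivial, its twists are pairwise
nonisomorphic. So in this case, and also when $p=0$, we can scale $c$
to have $c|_A=F^n$.

Suppose that neither $\rho_0$ nor $\rho_a$ is surjective. Take
corresponding cocycles $c_0$ and $c$, scaled in this way, with the
same large $n$. Then $c_0-c$ descends to $G/A$, and
$F^na=(c_0-c)\circ\overline\rho$. Therefore $a$ lies in the subspace
$$
\{a\ \mid\ F^na\in\overline\rho^{\,*}Z^1(G/A,V^{(n)})\}\, .
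$$
These subspaces increase with $n$. Since $c_0$ does not descend to
$G/A$, for large $n$ their dimension is at most
$\epsilon(V)+\dim Z^1(G,V^{(n)})-1<g\dim V$. Hence their union is a
proper subspace of $Z^1(\cG_X,V)$.
\end{proof}

\section{The Frobenius map near a principal torus bundle}\label{sec4}

In this section $k=\kb$ and $p>0$. Let $F:X'\to X$ be the $k$--linear
Frobenius map with target $X$, and set
$$
B\,:=\,F_*\cO_{X'}/\cO_X\,=\,
\ker(C:F_*\Omega_{X'}\longrightarrow\Omega_X)\, ,
$$
where $C$ is the Cartier operator. We use two results of Raynaud
\cite[\S4.1, Th\'eor\`eme 4.1.1]{Ra}. The pairing
$\langle df,dh\rangle=C(f\,dh)$ on $B$ is alternating and perfect.
Also, the open set
$$
J^\circ\,:=\,\{L\in\Pic^0(X)\ \mid\ L\neq\cO_X,\
H^0(B\otimes L)=H^1(B\otimes L)=0\}
$$
is nonempty. By duality it is stable under $L\mapsto L^{-1}$. For a
vector bundle $\cV$, the cokernel of $\cV(-x)\to F_*((F^*\cV)(-x))$ is
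$B\otimes\cV$. Consequently,
\begin{equation}\label{eps}
H^0(B\otimes F_X^{n*}\cV)=0\ \text{ for all }n\geq0
\quad\Longrightarrow\quad\epsilon(V)=0\, .
\end{equation}

Raynaud's theorem handles the nonzero weights of a module. For the
zero weight we need a second order invariant. Let $p\geq5$, and cover
$X$ by two affine open sets $U_0,U_1$. Take $L\in J^\circ$ and \v Cech
cocycles $\xi$ for $L$ and $\eta$ for $L^{-1}$. For $s\in H^0(B)$
there are unique expressions
$$
\xi s=u_0-u_1\, ,\qquad \eta s=w_0-w_1\, ,
$$
with $u_j$ and $w_j$ regular on $U_j$. Define
$\beta=\beta_{L,\xi,\eta}:H^0(B)\to H^1(B)$ by
$$
\beta(s)\,=\,\tfrac12\,[\eta(u_0+u_1)+\xi(w_0+w_1)]\, .
$$
Serre duality turns $\beta$ into a bilinear form on $H^0(B)$. The
trace map $\Tr$ kills the forms regular on $U_0$ or on $U_1$, so
$$
2\beta(s,s')=\Tr\big(\langle u_1,w'_0\rangle+\langle u'_1,w_0\rangle
-\langle u_0,w'_1\rangle-\langle u'_0,w_1\rangle\big)\, .
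$$
Thus $\beta$ is symmetric, and
\begin{equation}\label{Q}
\beta(s,s)=2\Tr(\eta\,Q(s))\, ,\qquad
Q(s):=\langle u_0,s\rangle=\langle u_1,s\rangle\in
H^0(L\otimes\Omega_X)\, .
\end{equation}
It follows that $\beta$ depends only on the cohomology class of
$\eta$, and by symmetry only on that of $\xi$. It is bilinear in these
classes.

\begin{proposition}\label{hess}
If $p\geq5$, then $\beta_{L,\xi,\eta}$ is bijective for a general
triple $(L,\xi,\eta)$.
\end{proposition}

\begin{proof}
We first express $\beta$ as a Hessian. Let $K$ be the function field
of the variety of pairs $(L,\xi)$ with $L\in J^\circ$ and
$\xi\in H^1(L)$; line bundles are rigidified at $x$. The map
$H^1(L)\to H^1(F^*L)$ is bijective. So this variety is obtained from
the similar one for $X'$ by base change along
$F^*:J^\circ\to\Pic^0(X')$. Let $K_0\subset K$ be the function field
of the variety for $X'$. The kernel of the differential of $F^*$ is
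$H^0(B)\subset H^1(\cO_X)$. The corresponding invariant vector fields
give commuting $K_0$--derivations $\partial_s$ of $K$, for
$s\in H^0(B)$.

Let $0\to L\to E\to\cO\to0$ be the generic extension, over $K$. Its
pull back $0\to L'\to E'\to\cO\to0$ by $F$ is defined over $K_0$,
while the Cartier connection $\nabla$ on $E'$ is defined over $K$.
Hence we can form
$$
\partial_s\nabla\,:\,E'\longrightarrow L'\otimes\Omega_{X'}\, .
$$
If $s=df_j$ on $U_j$, then $\partial_s$ deforms $L$ by the cocycle
$1+\varepsilon(f_0-f_1)$, which the functions $1+\varepsilon f_j$
trivialize on $X'$. So, with a suitable choice of sign for
$\partial_s$, the restriction of $\partial_s\nabla$ to $L'$ is
multiplication by $s$. In particular
$\partial_s\partial_{s'}\nabla\in H^0(L'\otimes\Omega_{X'})$.

Apply $\exp(\varepsilon\partial_s):K\to K[\varepsilon]/(\varepsilon^3)$
to $\nabla$. Split $E$ over each $U_j$, so that a section is a pair
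$(l_j,c)$ with $l_0=l_1+c\xi$. The new connection is
$$
(l,c)\,\longmapsto\,\big(\nabla l+\varepsilon sl+
c(\varepsilon b_j+\tfrac12\varepsilon^2\partial_s^2\nabla),\ dc\big)\, ,
\qquad b_0-b_1=-\xi s\, .
$$
It has local horizontal sections with $c=1$. Therefore
$e^{\varepsilon f_j}(\varepsilon b_j+
\frac12\varepsilon^2\partial_s^2\nabla)$ is locally $\nabla$--exact,
and is killed by $C$. The coefficient of $\varepsilon$ shows that
$b_j$ lies in $B\otimes L$, whence $b_j=-u_j$. The next coefficient
gives $C(\partial_s^2\nabla)=2C(f_ju_j)=-2Q(s)$. Since $C$ is dual to
$F^*$, polarizing \eqref{Q} yields
\begin{equation}\label{H}
\beta(s,s')\,=\,-\Tr(F^*\eta\cdot\partial_s\partial_{s'}\nabla)\, .
\end{equation}
Make $\eta$ generic by letting the coordinates of $F^*\eta$ in a
$K_0$--basis of $H^1(L'^{-1})$ be indeterminates $y_i$, killed by all
$\partial_s$. By \eqref{H}, $(\partial_{s''}\beta)(s,s')$ is symmetric
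in $s,s',s''$.

Suppose that $\beta$ has a nonzero radical
$N\subset H^0(B)\otimes_kK(y)$. Let $v$ be a member of the reduced
echelon basis of $N$ with respect to a basis of $H^0(B)$. Set
$\partial=\partial_v$, extending $s\mapsto\partial_s$ linearly. For
every $k$--derivation $\partial'$ of $K(y)$, differentiating
$\beta(v,v)=0$ gives
\begin{equation}\label{rad}
(\partial'\beta)(v,v)\,=\,0\, .
\end{equation}
So for $s\in H^0(B)$ we have
$\beta(\partial v,s)=-(\partial\beta)(v,s)=-(\partial_s\beta)(v,v)=0$.
Thus $\partial v\in N$. Its pivot coordinates vanish, so
$\partial v=0$. Now \eqref{H}, and \eqref{rad} for the derivatives in
the $y_i$, show that $\partial^2\nabla=0$.

Write $\partial\nabla=v\,\Pi$, where $\Pi$ is a rational projection of
$E'$ onto $L'$. Take a local coordinate $z$ on $X'$, write
$v=\omega\,dz$, and put $\phi=\partial\nabla_z=\omega\Pi$. We have
$\nabla_z^p=0$ and $\partial\phi=0$. Applying $\partial^{p-1}$ to the
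first equation gives
$$
0\,=\,\sum_{i=0}^{p-1}\phi^i\nabla_z\phi^{p-1-i}\,=\,
{\rm ad}(\phi)^{p-1}(\nabla_z)\,=\,-\omega^{p-1}[\nabla_z,\Pi]\, .
$$
For the last equality, note that
$[\phi,\nabla_z]=-\omega'\Pi-\omega[\nabla_z,\Pi]$, and that
$[\nabla_z,\Pi]$ kills $L'$ and takes values in $L'$.

Hence $\Pi$ is horizontal, and it descends to a rational splitting of
$E$. Let $D$ be the polar divisor of this splitting. As $v\Pi$ is
regular, $F^*D\leq{\rm div}(v)$, so $\deg D\leq(2g-2)/p$. The class
$\xi$ vanishes in $H^1(L(D))$. For fixed $L$, the classes that vanish
in $H^1(L(D))$ for some such $D$ form a set of dimension at most
$2(2g-2)/p$. This is less than $g-1=\dim H^1(L)$, which contradicts
the genericity of $\xi$.
\end{proof}

Let $H=H_1\times\cdots\times H_r$ be a split simply connected
semisimple group over $\FF_p$, with almost simple factors $H_i$. Fix a
split maximal torus $T=\prod T_i$ and Chevalley root vectors
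$e_\alpha$. For an $H$--module $V$, the operators
$e_\alpha e_{-\alpha}$ and $e_{-\alpha}e_\alpha$ agree on $V^T$.
Consider the condition
\begin{equation}\label{nd}
p\geq5,\ \text{ and }\sum_{\alpha\ {\rm simple}}
c_\alpha e_\alpha e_{-\alpha}\ \text{ is invertible on }V^T
\text{ for some }c_\alpha\in k\, .
\end{equation}

\begin{definition}
Let $V$ be a simple module for a connected reductive group, and $V_0$
its zero weight space. Let $H$ be the simply connected cover of the
derived group. We call $V$ \textit{nondegenerate} if $V_0=0$, or if as
an $H$--module $V=V'^{(j)}$ for some $j\geq0$ and some $V'$ satisfying
\eqref{nd}.
\end{definition}

\begin{lemma}\label{large}
For each $d$ there is a number $p_0(d)$ such that, for $p\geq p_0(d)$,
all nontrivial simple modules of dimension at most $d$ are
nondegenerate.
\end{lemma}

\begin{proof}
We may assume that $V_0\neq0$, so that $H$ acts nontrivially, and that
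$V$ is not a Frobenius twist of an $H$--module. By Steinberg's tensor
product theorem \cite[II.3.17]{Ja}, $V=L(\mu)\otimes W^{(1)}$ with
$\mu\neq0$ restricted. The factors of $H$ that act nontrivially on
$L(\mu)$ have total rank less than $d$, and
$\langle\mu,\alpha^\vee\rangle<d$ for all simple $\alpha$. This leaves
a finite list of root systems and weights, independent of $p$.

For large $p$, each $L(\mu)$ on the list is the reduction of the
simple module of characteristic zero, and has no nonzero weight
divisible by $p$. Then $V^T=L(\mu)^T\otimes(W^{(1)})^T$, and the
$e_\alpha$ act on the first factor only. Over $\mathbb C$, the
operator $e_{-\alpha}$ is the adjoint of $e_\alpha$, and the lowest
weight is not zero. So $\sum_{\alpha\ {\rm simple}}e_\alpha e_{-\alpha}$
is positive definite on the zero weight space. Its determinant is a
nonzero integer, which is prime to all large $p$.
\end{proof}

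Let $P$ be a $T$--bundle with $P(\alpha)\in J^\circ$ for all roots
$\alpha$, and let $\xi=\sum_\alpha\xi_\alpha e_\alpha$ with
$\xi_\alpha\in H^1(P(\alpha))$. For $p\geq5$ and an $H$--module $V$,
set
$$
\Phi_V(P,\xi):=\sum_{\alpha>0}
\beta_{P(\alpha),\xi_\alpha,\xi_{-\alpha}}\otimes e_\alpha e_{-\alpha}
\ :\ H^0(B)\otimes V^T\longrightarrow H^1(B)\otimes V^T .
$$

\begin{lemma}\label{defo}
Let $\cX$ be a smooth projective curve over a discrete valuation ring
$O$ of characteristic $p\geq5$, with $h^0(B)$ the same on both
geometric fibers. Let $V$ be an $H$--module over $\FF_p$. Let $P$ be a
$T$--bundle on $\cX$ such that $P(\chi)\in J^\circ$ on the closed
fiber, for all roots $\chi$ and all nonzero weights $\chi$ of $V$. Let
$\tau\neq0$ be a nonunit of $O$, and $\cE$ an $H$--bundle which modulo
$\tau^2$ is the deformation of $P$ by the cocycle $1+\tau\xi$, where
$\xi=\sum\xi_\alpha e_\alpha$. If $\Phi_V(P,\xi)$ is bijective on the
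closed fiber, then $H^0(B\otimes\cE(V))=0$ on the geometric generic
fiber.
\end{lemma}

\begin{proof}
After replacing $O$ by $O^{1/p}$, the bundle $B$ is defined on $\cX$.
Its cohomology is free and commutes with base change. Modulo $\tau^3$
we can identify $\cE$ with $P(H)$ over two affine open sets $U_0,U_1$,
in such a way that the transition function acts on $V$ as
$$
\gamma\,=\,1+\tau\xi+\tau^2(\tfrac12\xi^2+\zeta)\, ,
$$
where $\zeta$ is a section of $P(\Lie H)$.

A nonzero section on the generic fiber can be scaled to a section over
$\cX$ that is nonzero on the closed fiber. Modulo $\tau^3$, write it
as $(v_0,v_1)$ with $v_0=\gamma v_1$. The nonzero weights contribute
no cohomology, so $v_j=s+\tau v'_j$, where $s\in H^0(B)\otimes V^T$ is
nonzero on the closed fiber. Then
$$
v'_0-v'_1\,\equiv\,\xi s+\tau\big(\tfrac12\xi(v'_0+v'_1)+\zeta s\big)
\pmod{\tau^2}\, .
$$
Modulo $\tau$, this determines the components of $v'_j$ of weight
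$\alpha$, exactly as $u_j$ was determined in the definition of
$\beta$. Neither $\xi s$ nor $\zeta s$ has a component of weight zero.
So the cohomology class of the weight zero component gives
$\tau\Phi_V(P,\xi)(s)\equiv0$ modulo $\tau^2$. This is impossible.
\end{proof}

We need data that stay general under all Frobenius pull backs. Let
$\pi$ be the \'etale fundamental group of $(X,x)$.

\begin{lemma}\label{choice}
Let $S=T$, or $S=Z\times T$ with $Z$ a split torus. Fix a finite set
$\Xi$ of nontrivial characters of $S$ containing the roots, and a
finite set $\Sigma'$ of $H$--modules satisfying \eqref{nd}. Then there
are a power $q$ of $p$, a continuous homomorphism
$\theta_1:\pi\to S(\FF_q)$ with associated $S$--bundle $P$, and
nonzero classes
$$
\xi_\alpha\,\in\, H^1(\pi,\FF_q(\alpha\theta_1))\,\subset\,
H^1(X,P(\alpha))
$$
for all roots $\alpha$, with the following properties.
\begin{enumerate}
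\item The image of $\theta_1$ is the product of its projections to the
factors $Z,T_1,\ldots,T_r$.
\item For all $n\geq0$ and $\chi\in\Xi$, we have
$F_X^{n*}P(\chi)\in J^\circ$.
\item For all $n\geq0$ and $V\in\Sigma'$, the map
$\Phi_V(F_X^{n*}P,F_X^{n*}\xi)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_S=\Hom(X^*(S),\Pic^0(X))$. The pairs $(P,\xi)$ with
$P(\chi)\in J^\circ$ for $\chi\in\Xi$ form a vector bundle over a
dense open subset of $J_S$. Let $\mathcal T$ be the open set on which
all $\xi_\alpha\neq0$ and all $\Phi_V$, $V\in\Sigma'$, are bijective.

To see that $\mathcal T$ is nonempty, treat one $V$ at a time. Set
$\xi_{\pm\alpha}=0$ for the positive roots $\alpha$ that are not
simple. Then $\Phi_V$ depends only on the triples
$(P(\alpha),\xi_\alpha,\xi_{-\alpha})$ for simple $\alpha$, and a
general collection of triples arises from some $(P,\xi)$. The formula
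for $\Phi_V$ makes sense for every collection of triples over
$J^\circ$. For the triples $(L,c_\alpha\xi',\eta')$ it gives
$\beta_{L,\xi',\eta'}\otimes\sum c_\alpha e_\alpha e_{-\alpha}$. This
is bijective for suitable choices, by Proposition \ref{hess} and
\eqref{nd}. So the image $\Omega\subset J_S$ of $\mathcal T$ is open
and dense.

The factors of $S$ give a decomposition $J_S=\prod A_i$ into nonzero
abelian varieties. We claim that there are distinct primes
$\ell_i\neq p$ and points $a_i\in A_i$ of order $\ell_i$ such that
$(n_ia_i)_i\in\Omega$ whenever $\ell_i\nmid n_i$ for all $i$. By
induction, choose all but the last point for the projection of
$\Omega$. It remains to avoid a proper closed subset $D$ of the last
factor $A$. Multiplication by $\ell$ multiplies the numerical class of
an ample divisor by $\ell^2$. So, by B\'ezout's theorem, $D$ contains
$O(\ell^{2\dim A-2})$ points of order $\ell$. The subgroups they
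generate contain $O(\ell^{2\dim A-1})$ points in all, and the claim
follows for large $\ell$.

Let $P=(a_i)$, and take $q_0=p^e$ with $q_0P=P$. Then $P$ comes from a
homomorphism $\theta_1:\pi\to S(\FF_{q_0})$ satisfying (1) and (2). By
(2), $F_X^{e*}$ is bijective on
${\mathcal H}=\bigoplus_\alpha H^1(X,P(\alpha))$. By the
Artin--Schreier sequence, its fixed points are
$\bigoplus_\alpha H^1(\pi,\FF_{q_0}(\alpha\theta_1))$, and they form
an $\FF_{q_0}$--structure on $\mathcal H$. The $\xi$ with
$F_X^{n*}(P,\xi)\in\mathcal T$ for $0\leq n<e$ form a dense open
subset of $\mathcal H$. The $\overline\FF_p$--points of its complement
lie on a hypersurface defined over $\FF_{q_0}$. Take an
$\overline\FF_p$--point $\xi$ off this hypersurface, and a finite
extension $\FF_q$ of $\FF_{q_0}$ over which it is rational. Its images
under the powers of $F_X^{e*}$ are its Galois conjugates, so (3)
holds.
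\end{proof}

\section{Bundles with reductive monodromy}\label{sec5}

We first put a given bundle into a family parametrized by an affine
space over the ground field.

\begin{lemma}\label{fam}
Let $k$ be infinite, $H$ a simply connected semisimple $k$--group, and
$A=k_s[t]/(t^m)$. Let $E$ be a pointed $H$--bundle on $X_A$ whose
restriction to $X_{k_s}$ is Zariski locally trivial. Then $E$ is the
pull back of a pointed $H$--bundle on $X\times{\mathbb A}^N_k$ by a
point of ${\mathbb A}^N(A)$, for some $N$.
\end{lemma}

\begin{proof}
There is a closed point $y\neq x$ whose residue field $k'$ is
separable over $k$ and splits $H$. Indeed, take a separable map
$X\to{\mathbb P}^1$, and a point lying over a sufficiently general
primitive element of a separable splitting field. Write
$\widehat\cO_{X,y}=k'[[s]]$, and let $y_1\in X(k_s)$ lie over $y$.

A Zariski locally trivial bundle for a split simply connected group
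over a Dedekind ring is trivial \cite{Ha}. Since $H$ is smooth, it
follows that $E$ is trivial off $y_1$. We choose the trivialization to
respect the base point. So $E$ is obtained by gluing trivial bundles
at $y_1$ with some $\gamma\in H(A((s)))$. The ring $A((s))$ is local
and $H$ is simply connected, so $\gamma$ is a product of root elements
$\prod_ix_{\alpha_i}(f_i)$. Truncating the $f_i$ at a high order only
changes the trivialization on the formal disc. Thus we may take them
to be Laurent polynomials.

Tuples $(f_i)$ of Laurent polynomials over $k'$ with bounded exponents
form an affine space over $k$. Gluing at $y$ by
$\prod_ix_{\alpha_i}(f_i)$, as in \cite{BL}, gives a family on it. As
$k'\otimes_kA$ is a product of copies of $A$, an $A$--point is one
tuple over $A$ for each point of $X(k_s)$ above $y$. Take the given
tuple at $y_1$, and zero at the others.
\end{proof}

\begin{lemma}\label{zero}
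Let $k=\kb$ and $p=0$. Let $H$ be a linear algebraic group with $H^0$
semisimple. The stack of $H$--bundles $E$ with $E/H^0$ connected has a
dense open substack whose points are admissible and have monodromy
$H$.
\end{lemma}

\begin{proof}
Write ${\mathfrak h}=\Lie H=\bigoplus{\mathfrak a}_i$ as a sum of
minimal $H$--stable ideals. By Jordan's theorem, the image of $H$ in
${\rm Aut}({\mathfrak a}_i)$ has a simple module $W_i$ so large that
no finite subgroup acts irreducibly on it. Consider the open condition
that all $E({\mathfrak a}_i)$ and $E(W_i)$ are stable, and that the
$E({\mathfrak a}_i)$ are pairwise nonisomorphic. It holds if $E$ is
admissible with monodromy $H$.

Conversely, suppose that it holds. Then $E({\mathfrak h})$ is
semistable, so $E\to E/H^0$ is a semistable $H^0$--bundle. By
\cite[Theorem 3.23]{RR}, all associated vector bundles are semistable
of degree zero, and $E$ is admissible. Its monodromy $M$ meets all
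components of $H$. The submodule $\Lie M$ is a sum of some of the
${\mathfrak a}_i$, and $M$ has infinite image in each
${\rm Aut}({\mathfrak a}_i)$. Hence $M=H$.

To prove density we may assume that $k$ is uncountable. Consider the
subgroups $H'\subset H$ that are reductive of dimension less than
$\dim H$, or are normalizers of proper parabolic subgroups of $H^0$.
They form countably many conjugacy classes. If our condition fails,
then $E$ has a reduction $E'$ to some such $H'$ with
$\deg E'({\mathfrak h}/{\mathfrak h}')\leq0$. Indeed, if $E$ is not
admissible, take its Harder--Narasimhan reduction. If it is, then $M$
lies in some $H'$ by the Borel--Tits theorem, and the degree is zero.

Since $g\geq2$, we get $H^1(E'({\mathfrak h}/{\mathfrak h}'))\neq0$.
So the map of smooth stacks $\Bun_{H'}\to\Bun_H$ has nowhere
surjective differential on the components where this degree is at most
zero. By generic smoothness, their images lie in a countable union of
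nowhere dense closed subsets.
\end{proof}

In characteristic $p$, strong semistability and full monodromy involve
infinitely many conditions. We will impose them all by one congruence.
In the next two lemmas, $H=\prod H_i$ is split and simply connected
over $\FF_p$.

\begin{lemma}\label{test}
There is an $H$--module $W$ with the following property. Let $H'$ be a
smooth closed subgroup of $H$ over an algebraically closed field,
having the same stable subspaces in $W$ as $H$. Then the image of $H'$
in each $H_i$ is either $H_i$, or a noncommutative finite group with
no nontrivial normal $p$--subgroup.
\end{lemma}

\begin{proof}
Taking direct sums, we may assume that $H$ is almost simple. Choose
$j$ such that $p^j$ exceeds the order of the scheme theoretic kernel
of $H$ on each nontrivial composition factor of ${\mathfrak h}=\Lie H$.
Let $W$ be the sum of a nontrivial simple module and the coordinate
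ring of the $j$--th Frobenius kernel of $H$, on which $H$ acts by
conjugation.

The ideal of the $j$--th Frobenius kernel $N$ of $H'$ is
$H'$--stable, hence $H$--stable. So $N$ is normal in $H$, and it acts
trivially on the $H$--module
${\mathfrak h}/{\mathfrak h}'\subset\Lie(H/N)$. If $\dim H'>0$, then
$N$ has order at least $p^j$, so all composition factors of this
module are trivial. Then ${\mathfrak h}'$ contains the root spaces.
These generate $\mathfrak h$, and so $H'=H$. If $H'$ is finite, it
acts irreducibly on the simple summand. So it is noncommutative, and a
normal $p$--subgroup acts trivially there. Such a subgroup is central
in $H$, hence trivial.
\end{proof}

Let $O=\kappa[[t]]$ with $\kappa$ finite, let $K$ be its fraction
field, and $\overline O$ its integral closure in $\overline K$. Let
$\cX$ be a pointed smooth projective curve over $O$. Let
${\mathcal Y}\to\cX$ be a pointed \'etale Galois cover whose group is
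$\Delta_m\subset H(O/t^m)$. Assume that the fibers of $\mathcal Y$
over $O$ are geometrically connected.

\begin{lemma}\label{cong}
Let $\cE$ be a pointed $H$--bundle on $\cX$ which modulo $t^m$ is
isomorphic to ${\mathcal Y}\times^{\Delta_m}H$. Then $\cE_K$ is
admissible. If $M$ is its monodromy and $f\in\overline O[H]$ vanishes
on $M(\overline K)$, then $f(\delta)=0$ in $\overline O/t^m$ for all
$\delta\in\Delta_m$.
\end{lemma}

\begin{proof}
For a module $V$ over $\FF_p$, the closed fiber of $\cE(V)$ is
trivialized by an \'etale cover. So all its Frobenius pull backs are
semistable of degree zero. By openness of semistability the same holds
on the generic fiber. All simple modules are defined over $\FF_p$, so
$\cE_K$ is admissible.

Suppose first that $f$ vanishes on the scheme $M$. Let $O'$ be a
finite extension of $O$, with fraction field $K'$, over which $f$ is
defined. Take a submodule $V\subset\FF_p[H]$, for right translation,
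with $f\in V_{O'}$. The functions in $V_{K'}$ that vanish on $M$ form
an $M$--submodule $V'$. It defines a subbundle of degree zero of the
generic fiber of $\cE(V)$. Extend this to a subsheaf with $O'$--flat
quotient. On the closed fiber, the quotient has degree zero and
$\cE(V)$ is semistable, so the quotient is locally free.

On ${\mathcal Y}\otimes O'/t^m$ the bundle $\cE(V)$ is trivial, and
our subbundle gives a $\Delta_m$--equivariant map to a Grassmannian.
This map contracts the closed fiber, because the degree is zero. So it
factors through an affine open set, and is constant. Its value at the
base point is $V'\cap V_{O'}$ modulo $t^m$, which is therefore
$\Delta_m$--stable. All elements of $V'$ vanish at the identity, so
$f(\delta)=(\delta f)(1)=0$.

In general $f^{p^n}$ vanishes on $M$ for some $n$. Let $\rm Fr$ be the
Frobenius endomorphism of $H$, and write
$f^{p^n}=f_n\circ{\rm Fr}^n$ with $f_n\in\overline O[H]$. Then $f_n$
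vanishes on ${\rm Fr}^n(M)$, which is the monodromy of the generic
fiber of $F_{\cX}^{n*}\cE$. Modulo $t^{mp^n}$, this bundle is
associated to $\mathcal Y$ through
${\rm Fr}^n:\Delta_m\to H(O/t^{mp^n})$. The first case now gives
$f(\delta)^{p^n}\equiv0$ modulo $t^{mp^n}$.
\end{proof}

\begin{theorem}\label{red}
Assume that $k$ is not algebraic over a finite field. Let $R$ be a
connected reductive $k$--group with maximal central torus $Z$. Let
$\lambda:\Gm\to Z$ be a cocharacter, possibly trivial, and
$\iota:X^*(Z)\to\Pic^0(X_{k_s})$ a Galois equivariant homomorphism
that is injective on $\lambda^\perp$. Let $\Sigma$ be a finite set of
simple $R_{\kb}$--modules on which $\lambda$ acts trivially. Then
there is a surjection $\rho:\cG_X\to R$, with $\rho\nu$ mapping to
$\lambda(\Gm)$, such that for all $V\in\Sigma$:
\begin{enumerate}
\item if $p=0$ or $X$ is ordinary, then $\epsilon(V)=0$;
\item if $p>0$, and $k=\kb$ or $Z=1$, then
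$\epsilon(V)\leq(g-\sigma)\dim V_0$, and $\epsilon(V)=0$ when $V$ is
nondegenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $R$ is a quotient of $Z\times H$, with $H$ simply connected
and semisimple. Pointed $Z$--bundles correspond to equivariant
homomorphisms $X^*(Z)\to\Pic(X_{k_s})$. They are admissible, and the
injective homomorphisms give surjections $\cG_X\to Z$. We will use
\begin{equation}\label{tor}
\chi\,\longmapsto\, b\,\iota(\chi)+P_Z(\chi)+
\langle\chi,\lambda\rangle[x]\, ,
\end{equation}
which is injective for every integer $b\geq1$ and every $Z$--bundle
$P_Z$ of finite order. As $H$ is perfect, surjections onto $Z$ and $H$
combine to a surjection onto $Z\times H$. So we need a suitable
surjection onto $H$.

Let $p=0$. Take a bundle over $\kb$ in the open substack of Lemma
\ref{zero}. It is Zariski locally trivial by the theorems of Tsen and
Steinberg, so Lemma \ref{fam} applies with $m=1$. The resulting
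nonempty open subset of ${\mathbb A}^N_{\kb}$ contains a $k$--point,
and Lemma \ref{bc} finishes this case. Assume now that $p>0$.

\smallskip
\textit{Step 1: a representation of $\pi$.} Identify $H_{k_s}$ with
the split group, and take $W$ from Lemma \ref{test}. Let $S=Z\times T$
if $k=\kb$, and $S=T$ otherwise. Let $\Sigma'$ consist of the modules
$V'$ belonging to the nondegenerate $V\in\Sigma$ with $V_0\neq0$. Let
$\Xi$ contain the roots, the nonzero $S$--weights of the members of
$\Sigma\cup\Sigma'$, and the differences of distinct weights of $W$.
Lemma \ref{choice}, applied over $\kb$, gives $\theta_1$, $P$ and
$\xi$. Let $P_Z$ be the $Z$--component of $P$ if $k=\kb$, and trivial
otherwise. Let $\Gamma$ be the image of $\pi$ in $T(\FF_q)$.

The class $\xi$ lifts $\pi\to\Gamma$ to $H(\FF_q[t]/(t^2))$. The group
$\pi$ has $p$--cohomological dimension at most one
\cite[X.5]{SGA}. So this lifts further to a continuous homomorphism
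$$
\theta\,:\,\pi\longrightarrow H(\FF_q[[t]])\, .
$$
Let $\Delta$ be its image. By the Schur--Zassenhaus theorem, after a
conjugation that is trivial modulo $t$ we have $\Gamma\subset\Delta$.

Over an algebraic closure of $\FF_q((t))$, let $H'$ be the reduced
subgroup of elements of $H$ whose action on $W$ lies in the linear
span of $\Delta$. It contains $T$, since $\Gamma$ separates the
weights of $W$. A smooth subgroup containing $T$ is generated by $T$,
root groups and representatives of Weyl group elements, so it is
defined over $\overline\FF_p$. Hence $\xi$ is represented by a cocycle
with values in $\Lie H'$. As all $\xi_\alpha\neq0$, we get $H'=H$.
Thus $\Delta$ and $H$ span the same subspace $\mathcal A$ of
${\rm End}(W)$; it is defined over $\FF_p$.

The group $\Delta$ is an extension of a commutative group by a
pro-$p$ group. By Lemma \ref{test}, its image in each $H_i$ is
Zariski dense. Let $u_i$ be the trace function of a nontrivial simple
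$H_i$--module. Fix $m\geq2$ so large that
\begin{itemize}
\item[(a)] the $\FF_q[[t]]$--span of $\Delta$ contains
$t^{m-1}{\mathcal A}\otimes_{\FF_p}\FF_q[[t]]$, and
\item[(b)] each $u_i$ takes a value on $\Delta$ that is not constant
modulo $t^m$.
\end{itemize}

\smallskip
\textit{Step 2: a bundle over $k$.} The reduction of $\theta$ modulo
$t^m$ defines a connected pointed Galois cover $Y\to X_{k_s}$ with
group $\Delta_m$, and a pointed $H$--bundle over $k_s[t]/(t^m)$. By
Lemma \ref{fam}, this bundle is induced from a family over
${\mathbb A}^N_k$ by a point $z\in{\mathbb A}^N(k_s[t]/(t^m))$.

Choose an infinite finitely generated subfield $k_0\subset k$ over
which $X$, $x$, $H$ and the family are defined. Enlarging $k_0$,
choose a finite separable extension $k_1\supset\FF_q$ of it over which
all the other data are defined. Spread everything out over smooth
$\FF_p$--algebras $\Lambda_0\subset\Lambda_1$ with fraction fields
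$k_0\subset k_1$, where $\Lambda_1$ is finite \'etale over
$\Lambda_0$. The pair $(P,\xi)$ has only finitely many Frobenius pull
backs. So after localizing we may assume the following at every
geometric point of ${\rm Spec}\,\Lambda_1$: properties (2) and (3) of
Lemma \ref{choice} hold, $Y$ is connected, and $\sigma$ and $h^0(B)$
have their generic values.

By the Chebotarev theorem \cite{Se}, some maximal ideal of $\Lambda_1$
has the same residue field $\kappa$ as its contraction to $\Lambda_0$.
The two rings then have the same completion
$\kappa[[t_1,\ldots,t_d]]$, with $d\geq1$. Map it to $O=\kappa[[t]]$
by sending $t_1$ to $t$ and the other $t_i$ to elements of $tO$. A
nonzero power series vanishes on a nowhere dense set of such choices,
and $\Lambda_1$ is countable. By Baire's theorem we can arrange that
$\Lambda_1\to O$ is injective. The map $\Lambda_0\to O/t^m$ is
surjective.

Take $z_0\in{\mathbb A}^N(\Lambda_0)$ with the same image as $z$ in
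${\mathbb A}^N(O/t^m)$. It gives a pointed $H$--bundle $E$ on
$X_{k_0}$, and a model $\cE$ over $O$ to which Lemma \ref{cong}
applies. In particular $E$ is admissible.

\smallskip
\textit{Step 3: the monodromy.} Let $M'$ be the reduced monodromy
group of $\cE$ over $\overline K$. By Lemma \ref{bc}, $E_k$ has
monodromy $H$ once we show that $M'=H$.

Suppose that a nonzero linear form on ${\mathcal A}_{\overline K}$
vanishes on $M'$. Scale it to map ${\mathcal A}_{\overline O}$ onto
$\overline O$. Lemma \ref{cong} and (a) give
$t^{m-1}\in t^m\overline O$, which is absurd. So $M'$ spans
$\mathcal A$, and Lemma \ref{test} applies to it. If its image in
$H_i$ were finite, then $u_i^{q'}-u_i$ would vanish on $M'$ for some
power $q'\geq m$ of $q$. This contradicts Lemma \ref{cong} and (b).
Hence $M'$ maps onto each $H_i$.

Suppose that the image $M''$ of $M'$ in
$H_i^{\rm ad}\times H_j^{\rm ad}$ is a proper subgroup, for some
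$i\neq j$. By Goursat's lemma, $M''(\overline K)$ is the graph of an
isomorphism of abstract simple groups. In particular $M''$ is
connected. A maximal torus of $M''$ is conjugate to a subtorus $T'$ of
the standard torus, and no Weyl group conjugate of $T'$ contains a
point $(\gamma,1)$ with $\gamma\neq1$. By Lemma \ref{choice}, the
image of $\Gamma$ contains such a point. So there is a Weyl invariant
function over $\overline\FF_p$ that vanishes on $T'$ but not on the
image of $\Gamma$. It extends to a class function, which vanishes on
$M''$. This contradicts Lemma \ref{cong}.

A subgroup of a finite product of perfect groups that maps onto each
factor and each pair of factors is the whole product. Thus $M'$ maps
onto $H^{\rm ad}$, and $M'=H$.

\smallskip
\textit{Step 4: the Frobenius map.} As $\kappa$ is finite, we can
choose $b$ in \eqref{tor} so that $b\iota$ is zero on the closed
fiber. This fixes $\rho$. For $V\in\Sigma$, the associated bundle has
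a model over $O$ with closed fiber $P(V)$. The rank of $F^n$ on the
space \eqref{Z} cannot increase under specialization. So Lemma
\ref{choice}(2) and \eqref{eps} give
$$
\epsilon(V)\,\leq\,(g-\sigma)\dim V^S\, .
$$
This proves (1) and the inequality in (2).

Finally, let $V=V'^{(j)}$ be nondegenerate with $V_0\neq0$. Then $Z$
acts trivially on $V$. With $\tau=t^{p^n}$, the bundle
$F_{\cX}^{n*}\cE$ is, modulo $\tau^2$, the deformation of the
$T$--bundle $F_{\cX}^{n*}P$ by $1+\tau F_{\cX}^{n*}\xi$. By Lemma
\ref{choice}(3), Lemma \ref{defo} applies to it and to $V'$, for every
$n$. Hence $\epsilon(V)=0$ by \eqref{eps}.
\end{proof}

\section{The classification of monodromy groups}\label{sec6}

We need a theorem of McNinch \cite{Mc}. If $G$ is a connected linear
algebraic group whose unipotent radical $U$ is defined and split over
$k$, then $U$ has a filtration by closed normal subgroups of $G$ whose
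successive quotients are vector groups with a linear action of $G$. In
characteristic zero the lower central series has this property, also
for disconnected $G$.

\begin{theorem}\label{main}
Let $X$ be a pointed curve of genus $g\geq2$ over a field $k$ that is
not algebraic over a finite field. Let $G$ be a connected linear
algebraic group over $k$ whose geometric unipotent radical $U$ is
defined and split over $k$. Assume one of the following:
\begin{enumerate}
\item $p=0$, or $X$ is ordinary;
\item $G$ is reductive;
\item $k=\kb$ or $X^*(G)=0$, and all nontrivial composition factors of
$\Lie U_{\kb}$ are nondegenerate. The latter holds if $G$ is solvable,
or if $p\geq p_0(\dim U)$.
\end{enumerate}
Then $G$ is a monodromy group if and only if it satisfies {\rm (A)}
and {\rm (B)}. In case {\rm (2)}, condition {\rm (A)} is enough.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{nec}. The last sentence of (3) follows
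from Lemma \ref{large}, and from the fact that the simple modules of a
connected solvable group are characters.

Assume (A). Let $R=G/U$, with maximal central torus $Z$, so that
$X^*(G)_\QQ=X^*(Z)_\QQ$. If $Z_0(G)$ is trivial, let $\lambda$ be
trivial. Otherwise let $\lambda$ be a nontrivial cocharacter of
$Z_0(G)$, regarded as one of $Z$. In this case we have isomorphisms of
semisimple Galois modules
$$
X^*(Z)_\QQ\cong\lambda^\perp_\QQ\oplus\QQ\, ,\qquad
\Pic(X_{k_s})_\QQ\cong\Pic^0(X_{k_s})_\QQ\oplus\QQ\, .
$$
So in both cases (A) implies that $\lambda^\perp_\QQ$ embeds in
$\Pic^0(X_{k_s})_\QQ$. Multiplying by a sufficiently divisible
integer, we obtain $\iota$ as in Theorem \ref{red}. Apply that theorem
with $\Sigma$ the set of composition factors of $\Lie U_{\kb}$. We get
a surjection $\cG_X\to R$, which settles case (2).

Assume also (B). In cases (1) and (3), each $V\in\Sigma$ has
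$\epsilon(V)=0$, unless $p>0$ and $V$ is trivial. In that event (B)
forces $\Hom(G_{\kb},\Ga)=0$. So \eqref{B} gives \eqref{hyp} for $G$,
and therefore for the quotients of $G$ by the terms of McNinch's
filtration. Now lift the surjection along this filtration by
Proposition \ref{lift}. At each stage $\mathbb D$ maps to the image of
$Z_0(G)\times U$, hence to that of $Z_0(G)$, so it acts trivially on
the next layer.
\end{proof}

A nonzero abelian variety over an algebraically closed field other
than $\overline\FF_p$ has infinite rank \cite{FJ}. So (A) is automatic
when $k=\kb$.

Here are some examples over a field of characteristic zero. A
unipotent group $U$ occurs if and only if $\dim U/[U,U]\leq g$. For a
nontrivial absolutely simple module $V$ of a connected semisimple
group $H$, the group $V^{\oplus n}\rtimes H$ occurs if and only if
$n\leq(g-1)\dim V$. The torus $\Gm^r$ occurs if and only if
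$r\leq1+{\rm rank}\,\Pic^0(X)$.

\begin{corollary}\label{cor}
Let $k\neq\overline\FF_p$ be algebraically closed of characteristic
$p>0$. Let $X$ be any curve of genus $g\geq2$ and $p$--rank $\sigma$,
and $G$ a connected linear algebraic group. Then $G$ is a monodromy
group provided that
$$
\dim Z^1(G,V^{(n)})\,\leq\, g\dim V-(g-\sigma)\dim V_0
$$
for all composition factors $V$ of $\Lie U$ and all $n$. If
$g\geq3\dim U$, then $G$ is a monodromy group if and only if
$\Hom(G,\Ga)=0$.
\end{corollary}

\begin{proof}
The first statement follows from the proof of Theorem \ref{main},
using the inequality in Theorem \ref{red}(2). In the second, necessity
follows from (B). For sufficiency, the displayed inequality is clear
for trivial $V$. For nontrivial $V$ its right side is at least $g$.
The group $R=G/U$ is a monodromy group on a curve of genus two, so
$\dim Z^1(R,V^{(n)})\leq2\dim V$ by Proposition \ref{nec}. Filter $U$
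with simple linear layers. The equivariant homomorphisms from one
layer to $V^{(n)}$ form a space of dimension at most one. Hence
$\dim Z^1(G,V^{(n)})\leq2\dim V+\dim U\leq3\dim U$.
\end{proof}

\begin{theorem}\label{disc}
Let $k$ be algebraically closed of characteristic zero, and $g\geq2$.
A linear algebraic group $G$, not necessarily connected, is a
monodromy group if and only if it satisfies {\rm (B)} and
\begin{itemize}
\item[(C)] there is a principal $G$--bundle $E$ on $X$ with $E/G^0$
connected and $\deg E(\chi)=0$ for every character $\chi$ of
$G/Z_0(G)$.
\end{itemize}
If all characters of $G/Z_0(G)$ have finite order, then {\rm (C)}
holds if and only if $G/G^0$ is a quotient of the \'etale fundamental
group of $X$. This applies to reductive groups and to the groups
considered in \cite{BP}.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{mono} and Proposition \ref{nec}.
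Assume (B) and (C). Set $R=G/U$ and $\Gamma=G/G^0$, and let $Z$ be the
connected center of $R^0$. The map $\Bun_R\to\Bun_{R/Z}$ is smooth. By
Lemma \ref{zero}, the $R$--bundle induced by $E$ deforms to a bundle
$E_R$ for which $E_R/Z$ is admissible with monodromy $R/Z$. Put
$Y=E_R/R^0$. The $R^0$--bundle $E_R\to Y$ gives a
$\Gamma$--equivariant homomorphism $\iota:X^*(R^0)\to\Pic(Y)$.

Since $g\geq2$, the first cohomology of $Y$ contains the regular
representation of $\Gamma$. So each isotypic part of the Jacobian of
$Y$ is nonzero. By \cite{FJ}, $\Pic^0(Y)_\QQ$ contains every simple
$\QQ[\Gamma]$--module infinitely often. Choose an equivariant
injection $\iota':X^*(Z)\to\Pic^0(Y)$ whose image is rationally
independent of that of $\iota$. The product of the
$\Gamma$--conjugates of the corresponding $Z$--bundle is
$\Gamma$--linearized, so we may twist $E_R$ by it. This adds
$|\Gamma|\iota'$ to $\iota$, and changes neither $E_R/Z$ nor any
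degree. We may therefore assume that $\iota$ is injective.

The $R^0$--bundle on $Y$ is semistable, and $\deg\circ\,\iota$ is
$\Gamma$--invariant. Hence $E_R$ is admissible, by
\cite[Theorem 3.23]{RR}. Its monodromy $M$ maps onto $R/Z$, so it
contains $[R^0,R^0]$ and meets every component. A character of $R^0$
that is trivial on $M\cap R^0$ lies in the kernel of $\iota$. Thus
$M=R$. As $X^*(R)_\QQ=X^*(Z_0(R))_\QQ$, condition (C) shows that
$\mathbb D$ maps to the image of $Z_0(G)$. Proposition \ref{lift} now
lifts $\cG_X\to R$ to a surjection onto $G$, as in Theorem \ref{main}.

For the last statement we must lift a connected $\Gamma$--cover to a
$G$--bundle. Some finite subgroup of $G$ maps onto $\Gamma$, and the
fundamental group of $X\setminus\{x\}$ is free. So the cover lifts
over $X\setminus\{x\}$. On the punctured formal disc at $x$ the lift
reduces to $G^0$, and is trivial by Steinberg's theorem. It therefore
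extends to $X$.
\end{proof}

\begin{remark}
The assumptions on $k$ and $g$ cannot be dropped. If $k$ is algebraic
over a finite field, strongly semistable bundles of degree zero have
finite monodromy; see \cite{Su}. If $g\leq1$, there is no stable
bundle of rank two and degree zero over $\kb$. In both cases
${\rm SL}_2$ is not a monodromy group.
\end{remark}

\end{document}
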